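\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\kk{\Bbbk}
\def\kA{\mathcal A}\def\kC{\mathcal C}\def\kD{\mathcal D}\def\kE{\mathcal E}
\def\kF{\mathcal F}\def\kG{\mathcal G}\def\kH{\mathcal H}\def\kI{\mathcal I}
\def\kJ{\mathcal J}\def\kM{\mathcal M}\def\kN{\mathcal N}\def\kO{\mathcal O}
\def\kP{\mathcal P}\def\kR{\mathcal R}\def\kS{\mathcal S}\def\kT{\mathcal T}
\def\tX{\tilde X}\def\mP{\mathbb P}\def\mA{\mathbb A}\def\mG{\mathbb G}
\def\eps{\varepsilon}\def\ito{\stackrel\sim\to}
\def\sHom{\mathop{\mathcal H\!\mathit{om}}\nolimits}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Aut}{Aut}
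\DeclareMathOperator{\vb}{VB}\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\add}{add}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\len}{length}\DeclareMathOperator{\Der}{Der}

\title[Vector bundles over noncommutative curves]
{Vector bundles over noncommutative curves\\ with an arbitrary base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the representation type of the category of vector bundles for every
noncommutative projective curve, reduced or not, over an arbitrary field. This category
is tame if the nilradical has finite length, the reduced curve is nodal, and all
components of its hereditary cover have nonnegative logarithmic Euler characteristic.
Otherwise it is wild.
\end{abstract}

\maketitle

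For reduced projective curves over an algebraically closed field, the representation
type of vector bundles was found by Drozd and Greuel \cite{dg}. Drozd and Voloshyn
\cite{dv} extended their result to reduced noncommutative curves over the same fields.
The curves that are not wild turned out to be the elliptic curves, the domestic and
tubular weighted projective lines of Geigle and Lenzing \cite{gl}, and two series of
nodal curves, of \emph{string} and of \emph{almost string} type. The derived categories
of these nodal curves are studied in \cite{bd}. Over other fields the answer is known
for hereditary curves, where it is given by the sign of an orbifold Euler characteristic
\cite{bu,ku,lr}, and there is a local structure theory of nodal orders \cite{bdr}. We are
not aware of a criterion for nonhereditary curves over such fields.

Here we remove both assumptions of \cite{dv}: the field is arbitrary and the curve may
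have nilpotent ideals. Theorem~\ref{main} replaces the list of cases by one inequality
for each component, and also says which tame curves have no continuous families of
bundles. It cannot be deduced from \cite{dv} by extending scalars, since over an
imperfect field a tame curve can become wild over the algebraic closure
(Section~\ref{s6}). Our proof does not use the classification of \cite{dv}. In
particular, it includes a proof that non-nodal curves are wild, which is omitted there.

On the tame side we reduce vector bundles to modules over hereditary algebras of Dynkin
or Euclidean type (Sections~\ref{s3} and~\ref{s4}). The point is that, by Serre duality,
restriction of semistable bundles to the singular points satisfies the same inequality
that defines a nodal singularity. The resulting matrix problem is a version, for
arbitrary fields, of the bundles of semichains of \cite{bon}. The idea of a reduction
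that reproduces the class of problems comes from that theory; related problems over
nonclosed fields are treated in \cite{bc,iy}. On the wild side (Section~\ref{s5}) we
follow \cite{dg} in using bundles of widely different degrees to produce long flags, and
derive all reduced cases from one lemma on hereditary categories.

\section{Noncommutative curves, triples\\ and representation types}\label{s1}

Let $\kk$ be any field. All categories are $\kk$-linear with finite dimensional morphism
spaces, and $\md S$ is the category of finite dimensional left $S$-modules. A
\emph{representation equivalence} is a full and dense functor that reflects
isomorphisms. It induces a bijection on isomorphism classes, under which
indecomposable objects correspond to each other.

By a \emph{noncommutative curve} we mean a coherent sheaf of algebras $\kA$ on a
projective $\kk$-scheme $X$ of dimension at most $1$. Its \emph{vector bundles} are the
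locally projective coherent $\kA$-modules. They form an exact category $\vb(\kA)$, and
$\Ext^i(\kF,\kF')=H^i(X,\sHom_\kA(\kF,\kF'))$ vanishes for $i>1$. We write
$\chi(\ ,\ )=\dim\Hom-\dim\Ext^1$. The direct image under a finite morphism
$X\to\mP^1$ does not change $\vb(\kA)$, so we assume that $X=\mP^1$ and denote by $\rk$
the rank over $\kO_X$. Another finite morphism changes ranks by a bounded factor only.

We call $\kA$ an \emph{order} if it is torsion free and its generic stalk is semisimple.
In general, let $\kN$ be the largest nilpotent ideal of $\kA$. Then $\kA/\kN$ is the
product of an order $\kA^\circ$, possibly zero, and a finite dimensional semisimple
algebra. Since $X$ is excellent, orders and their completions are contained in maximal
orders. Lattices and overorders can be modified arbitrarily in the completions at
finitely many points.

Let $\kA\subseteq\kH$ be orders and $\kI\subseteq\kA$ an ideal of $\kH$ of finite
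colength. By Milnor's patching \cite[\S\,2]{mil}, cf.\ \cite[Theorem~1.1]{dv}, the rule
$\kG=\kH\otimes_\kA\kF$, $P=\kF/\kI\kF$ identifies $\vb(\kA)$ with the category of
\emph{triples}
\begin{equation}\label{triple}
(\kG,P,\theta),\qquad \theta:\kG/\kI\kG\ito\kH\otimes_\kA P,
\end{equation}
where $\kG\in\vb(\kH)$ and $P$ is a finitely generated projective $\kA/\kI$-module.

We measure families by their fields of definition, as Scavia \cite{sc} does for
representations of algebras.

\begin{defin}\label{tame}
Let $K$ run through the separably closed fields that are separable, not necessarily
algebraic, over $\kk$. For $\kF\in\vb(\kA\otimes K)$ let $p(\kF)$ be the least
transcendence degree over $\kk$ of an intermediate field over which $\kF$ is defined. Let
$p_\kA(r)$ be the supremum of $p(\kF)$ for $\rk\kF\le r$. We call $\vb(\kA)$ \emph{tame}
if $p_\kA(r)\le cr$ for a constant $c$, and \emph{discrete} if $p_\kA=0$.
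\end{defin}

Let $\kE$ be an exact category with split idempotents. A \emph{datum} in $\kE$ consists
of objects $E',E''$ and classes $\xi_0,\xi_1,\xi_2\in\Ext^1(E'',E')$. For
$M\in\md\kk\langle z_1,z_2\rangle$ let $E(M)$ be the middle term of the extension
\[
0\to E'\otimes M\to E(M)\to E''\otimes M\to0
\]
with the class $\xi(M)=\xi_0\otimes1+\xi_1\otimes z_1+\xi_2\otimes z_2$. This is an exact
functor of $M$: tensor with $M$ a fixed extension of $E''$ by $(E')^3$ and take the
push-out along $(1,z_1,z_2)$.

\begin{defin}\label{wild}
A datum is \emph{wild} if
\begin{enumerate}
\item $E(M)\simeq E(M')$ implies $M\simeq M'$;
\item $E(M)$ is indecomposable whenever $\End M/\rad\End M=\kk$.
\end{enumerate}
The category $\kE$ is \emph{wild} if it contains a wild datum.
\end{defin}

For $\kk$ algebraically closed, $M\mapsto E(M)$ is then a representation embedding in the
usual sense.

\begin{lemma}\label{13}
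\begin{enumerate}
\item Given a wild datum and $m\ge2$, there is a wild datum with the objects
$E(M_1),E(M_2)$, where $M_1,M_2$ are absolutely simple of dimension $m$.
\item If $\vb(\kA)$ is wild, then $p_\kA(cn)\ge n^2$ for some $c$ and all $n$. So
$\vb(\kA)$ is not tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose such modules $M_1\not\simeq M_2$. Then $\dim\Ext^1(M_2,M_1)=m^2$, and three
independent classes form a datum whose functor is fully faithful. Compose this functor
with $E$.

(2) The bundles $E(M)$ with $\dim M=n$ form a family over $\mA^{2n^2}$. Let $M,M'$ be
$\bar\kk$-points with $M$ simple and $E(M)\simeq E(M')$. The isomorphism is defined over a
finite extension of $\kk$, so $M$ and $M'$ become isomorphic after restriction of scalars
from this extension to $\kk$. Comparing composition factors over $\bar\kk$, we see that
$M'$ is isomorphic to one of the finitely many Galois conjugates of $M$. For fixed $M$
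such points $M'$ therefore form a set of dimension at most $n^2$.

Let $p(E(M))=t$ for the generic point $M$, taken over the separable closure of its field.
Spreading out gives a variety \'etale over $\mA^{2n^2}$ and a morphism from it to a
variety of dimension $t$, such that the bundles on each geometric fibre are isomorphic.
Hence $2n^2-t\le n^2$.
\end{proof}

\begin{remark}\label{14}
Every vector bundle over $\kA/\kN$ lifts to $\kA$: lift it on two affine charts, and then
lift the gluing isomorphism. Extensions lift because $H^1$ is right exact. If $\kN$ has
finite length, morphisms lift as well, since $H^1(\sHom(\kF,\kN\kF'))=0$. Then
$\vb(\kA)\to\vb(\kA/\kN)$ is a representation equivalence over every extension of $\kk$.
So in this case $p_\kA=p_{\kA^\circ}$, and $\vb(\kA)$ is wild if $\vb(\kA^\circ)$ is.
\end{remark}

\section{Nodal curves}\label{s2}

By a \emph{semisimple category} we mean $\md S$ for a finite dimensional semisimple
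algebra $S$. The form $\langle P,P'\rangle=\dim\Hom(P,P')$ is a scalar product on its real
Grothendieck group, and the simple objects form an orthogonal basis. We put
$|P|^2=\langle P,P\rangle$.

\begin{defin}
A faithful functor $F$ between semisimple categories is \emph{nodal} if
$|FP|^2\le2|P|^2$ for all $P$. An object $P$ is \emph{tight} if equality holds.
\end{defin}

The matrix of $F$ is nonnegative, so the inequality says that $F$ has operator norm at
most $\sqrt2$. Tight classes lie in the kernel of a semidefinite form, so direct sums of
tight objects are tight. The pairs of algebras in the next lemma are classified in
\cite{bdr}; we do not need the list.

\begin{lemma}\label{22}
Let $S\subseteq\Delta$ be semisimple algebras, $F=\Delta\otimes_S-$ and
$\Theta=(\Delta/S)\otimes_S-$. The following are equivalent:
\begin{enumerate}
\item $F$ is nodal;
\item $\len_SFU\le2$ for all simple $S$-modules $U$;
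\item for some central idempotent $\eps\in S$ the functor $\Theta$ vanishes on
$\md(1-\eps)S$ and is an autoequivalence of $\md\eps S$.
\end{enumerate}
In this case $\Theta^2P\simeq P$ for $P\in\md\eps S$, and a module $P$ is tight if and
only if $\Theta P\simeq P$.
\end{lemma}

\begin{proof}
We have $\langle FP,FP'\rangle=\langle P,P'\rangle+\langle P,\Theta P'\rangle$. So $\Theta$
is self-adjoint, with a nonnegative integer matrix $(t_{vu})$, and (1) means
$\|\Theta\|\le1$. This implies $\sum_vt_{vu}\le\sum_vt_{uv}t_{vu}\le1$, which is (2). If (2)
holds, $\Theta$ kills some simple modules and, being self-adjoint, permutes the others by
an involution. The resulting embeddings of division algebras
$\End U\to\End\Theta U\to\End\Theta^2U$ are bijective by dimension, whence (3). The
Cauchy--Schwarz inequality gives (3)$\Rightarrow$(1) and the last claim.
\end{proof}

We call a simple $S$-module $U$ \emph{plain} if $\Theta U=0$. Its central idempotent then
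kills $\Delta/S$ on both sides, so the corresponding simple factor of $S$ is a simple
factor of $\Delta$.

Let now $F:\md S\to\md\Delta$ be any nodal functor such that all simple
$\Delta$-modules occur in $FS$. Put $Q=\End((FS)_S)\supseteq\Delta$. Morita equivalence
identifies $\md S$ with $\md Q$, and $F$ with the restriction to $\Delta$. Induction and
coinduction from $\Delta$ to $Q$ both give the operator adjoint to $F$, which has the same
norm. So Lemma~\ref{22} applies to $\Delta\subseteq Q$. From now on $\eps\in\Delta$ is the
idempotent of this pair, and $\Sigma=(Q/\Delta)\otimes_\Delta-$. For $M\in\md\eps\Delta$ the
projection $Q\otimes M\to\Sigma M$ has the kernel $M$ and induces an isomorphism
\begin{equation}\label{coind}
Q\otimes_\Delta M\ito\Hom_\Delta(Q,\Sigma M).
\end{equation}
Indeed, the kernel of \eqref{coind} is a $Q$-submodule $M_0\subseteq M$, so $\Sigma M_0=0$ and
$M_0=0$. Both sides have length $2\len M$ over $\Delta$.

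Next we recall some facts on a hereditary order $\kH$; see \cite[\S\,39]{re} for the local
theory and \cite{bu,ku} for the global one. The centre of $\kH$ defines a regular
projective curve $\tX$, with connected components $\tX_i$. For a closed point $y\in\tX$ let
$\kJ_y\subset\kH$ be the ideal equal to $\rad\kH_y$ at $y$ and to $\kH$ elsewhere. It is
invertible. Define integers $e_y$ and $d_y$ by
\[
\mathfrak m_y\kH=\kJ_y^{e_y},\qquad \kH^*=\prod\nolimits_y\kJ_y^{-d_y},
\]
where $\kH^*$ is the lattice dual to $\kH$ with respect to the reduced trace.

The completion $\hat\kH_y$ is the stabilizer of a chain of lattices
$\dots\supset L_0\supset L_1\supset\cdots$ over the maximal order $O_y$ of a division
algebra. The chain has a \emph{period} $n_y$, that is, $L_{j+n_y}=L_j\rad O_y$. The radical
consists of the elements that map each $L_j$ to $L_{j+1}$. If $e^0_y,d^0_y$ are the above
numbers for $O_y$, the block matrix form of $\hat\kH_y$ gives
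\begin{equation}\label{ed}
e_y=n_ye^0_y,\qquad d_y+1=n_y(d^0_y+1).
\end{equation}
So $(d_y+1)/e_y$ depends only on the Brauer class of $\kH$. If $\kk$ is perfect, this ratio
is $1$, as one sees over $\bar\kk$, where $O_y$ is commutative.

Coherent $\kH$-modules form a hereditary category with Serre duality
$\Ext^1(\kG,\kG')\simeq\Hom(\kG',\tau\kG)^*$, where
$\tau\kG=\omega_{\tX}\otimes\kH^*\otimes_\kH\kG$. Put
\[
\delta_i=\sum_{y\in\tX_i}\frac{d_y}{e_y}\deg y-2\chi(\kO_{\tX_i}),
\]
where degrees and Euler characteristics are taken over $\kk$. On the component $\tX_i$ let
$\kR=\prod_{e_y>1}\kJ_y$ and $Z=\bigoplus_{j=0}^{e-1}\kR^j$, where $e$ is the least common
multiple of the $e_y$. Define the \emph{slope} of a nonzero bundle on this component as
$\mu(\kG)=\chi(Z,\kG)/\rk_{\tX_i}\sHom(Z,\kG)$. Then
\begin{equation}\label{slopes}
\mu(\kJ_y\kG)=\mu(\kG)-\frac{\deg y}{e_y},\quad
\mu(\tau\kG)=\mu(\kG)+\delta_i,\quad \mu(Z)=-\frac{\delta_i}2.
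\end{equation}
Indeed, $(\kJ_yZ)_y\simeq Z_y$, so the $e_y$ factors $\kJ_y^j\kG/\kJ_y^{j+1}\kG$ of
$\kG/\mathfrak m_y\kG$ contribute equally to $\chi(Z,\kG)$. This gives the first formula,
and hence the second. The third follows from $\chi(Z,\tau Z)=-\chi(Z,Z)$.

\begin{defin}[cf.\ \cite{bd,dv}]
An order $R$ over $\hat\kO_{X,x}$ is \emph{nodal} if it has a hereditary overorder $H$ with
$\rad H=\rad R$ such that the pair $R/\rad R\subseteq H/\rad H$ satisfies the conditions of
Lemma~\ref{22}. An order $\kA$ is \emph{nodal} if all its completions are.
\end{defin}

Here $H$ is unique, being the left order of $\rad R$. For a nodal $\kA$ these overorders
define the \emph{hereditary cover} $\kH\supseteq\kA$. The largest $\kH$-ideal contained in
$\kA$ has the form $\kJ=\prod_{y\in B}\kJ_y$ for a finite set $B\subset\tX$, and the pair
$\kA/\kJ\subseteq\kH/\kJ$ satisfies the conditions of Lemma~\ref{22}. A component $\tX_i$ that
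does not meet $B$ gives a hereditary direct factor of $\kA$. We define the
\emph{logarithmic Euler characteristic} of $\tX_i$ as
\[
\kappa_i=-\delta_i-\sum_{y\in\tX_i\cap B}\frac{\deg y}{e_y}.
\]
For a perfect field it becomes
\begin{equation}\label{perfect}
\kappa_i=2\chi(\kO_{\tX_i})-\sum_{y\in\tX_i\cap B}\deg y
-\sum_{y\in\tX_i\setminus B}\Bigl(1-\frac1{e_y}\Bigr)\deg y.
\end{equation}

\begin{theorem}\label{main}
Let $\kA$ be a noncommutative curve over an arbitrary field.
\begin{enumerate}
\item Suppose that $\kN$ has finite length, $\kA^\circ$ is nodal, and $\kappa_i\ge0$ for all
components of its hereditary cover. Then $\vb(\kA)$ is tame. It is discrete if and only if
$\chi(\kF,\kF)>0$ for all nonzero $\kF\in\vb(\kA^\circ)$.
\item In all other cases $\vb(\kA)$ is wild.
\end{enumerate}
\end{theorem}

\section{Reduction of flags}\label{s3}

Fix $n\ge1$ and nodal functors $F:\kS\to\kD$ and $G=(G_1,\dots,G_n):\kT\to\kD^n$. A
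\emph{flag} in $V\in\kD$ is a chain $0=V_0\subseteq V_1\subseteq\dots\subseteq V_n=V$. Its
factors $\gr_iV=V_i/V_{i-1}$ form an object $\gr V\in\kD^n$. We use three categories, with
the obvious morphisms.
\begin{itemize}
\item $\Fl(F)$ consists of the objects $P\in\kS$ with a flag in $FP$.
\item $\kC(G)$ consists of the objects $V\in\kD$ with a flag, an object $L\in\kT$ and an
isomorphism $\gr V\ito GL$.
\item $\kP(F,G)$ consists of the tuples $(P,V_\bullet,L,\theta)$, where $V_\bullet$ is a flag in
$V=FP$ and $\theta:\gr V\ito GL$.
\end{itemize}
Thus $\kP(F,G)=\Fl(F)\times_{\kD^n}\kT=\kC(G)\times_\kD\kS$. Replacing one factor of such a
fibre product along a representation equivalence over the base gives a representation
equivalence of the products.

\begin{prop}\label{31}
There are a nodal functor $F':\kS'\to(\kD^n)^n$ and a representation equivalence
$\Fl(F)\to\kC(F')$ whose composition with the forgetful functor to $\kD^n$ is $\gr$. If the
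$\kS'$-component of the image of $(P,V_\bullet)$ is tight, so is $P$.
\end{prop}

\begin{proof}
Discard the simple objects of $\kD$ that do not occur in the image of $F$, and regard $F$ as
the restriction along $\Delta\subseteq Q$. An object of $\Fl(F)$ is then a $Q$-module $V$ with
a flag of $\Delta$-submodules. We call the following objects \emph{standard}:
\begin{itemize}
\item $P[i]$ for $P\in\md Q$, where $V_{i-1}=0$ and $V_i=V=P$;
\item $M[i,j]$ for $M\in\md\eps\Delta$ and $i<j$, where $V_{i-1}=0$, $V_i=V_{j-1}=M$ and
$V_j=V=Q\otimes M$.
\end{itemize}

We first show that every object is a direct sum of standard ones. Let $V\ne0$ and let $j$
be minimal with $V_j=V$. If $QV_{j-1}\ne V$, a complementary $Q$-submodule $P$ gives a
summand $P[j]$. Otherwise let $i<j$ be minimal with $QV_i+V_{j-1}=V$. The nonzero module
$V/(QV_{i-1}+V_{j-1})$ is a quotient of $\Sigma V_i$, so it has the form $\Sigma M$ with
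$M\in\md\eps\Delta$. By \eqref{coind} the projection lifts to a $Q$-linear map
$\lambda:V\to Q\otimes M$ with $\lambda(V_{j-1})\subseteq M$ and $\lambda(QV_{i-1})=0$. It is a
morphism $V\to M[i,j]$. Since $QV_i$ maps onto $\Sigma M$, we have $\lambda(V_i)=M$. A
$\Delta$-linear section $M\to V_i$ extends to a section $M[i,j]\to V$ of $\lambda$. Now use
induction on the length.

Let $\kS'=\kS^n\times\prod_{i<j}\md\eps\Delta$. For $P'=(P_i,M_{ij})\in\kS'$ put
\[
\Xi P'=\bigoplus_iP_i[i]\oplus\bigoplus_{i<j}M_{ij}[i,j].
\]
Then $\gr_i\Xi P'=\bigoplus_jW_{ij}$, where $W_{ii}=FP_i$, and $W_{ij}=M_{ij}$,
$W_{ji}=\Sigma M_{ij}$ for $i<j$. Define $F'_jP'=(W_{1j},\dots,W_{nj})$. Since
\[
|F'P'|^2=\sum|FP_i|^2+2\sum|M_{ij}|^2,
\]
the functor $F'$ is nodal, and $P'$ is tight only if all $P_i$ are. The modules
$Q\otimes M_{ij}$ are always tight, because
$|M\oplus\Sigma M|^2=2\langle M,M\oplus\Sigma M\rangle$. This proves the claim on tightness.

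For $V\in\Fl(F)$ let $V_j^\circ$ be the largest $Q$-submodule of $V_j$. Let
$K_{ij}\subseteq\gr_iV$ be the image of $V_i\cap QV_j$ if $j<i$, and of $V_i\cap V_j^\circ$ if
$j\ge i$. These submodules are preserved by all morphisms. Evaluating them on standard
objects, we get $K_{ij}=\bigoplus_{h\le j}W_{ih}$ for $V=\Xi P'$. Moreover, every morphism
$M[i,j]\to M'[i,j]$ is induced by a map $M\to M'$. So the maps that a morphism induces on
the factors $W_{ij}$ come from a unique morphism of $\kS'$. We obtain a functor
$\Fl(F)\to\kC(F')$ sending $\Xi P'$ to $(\gr\Xi P',K_\bullet,P')$. It is dense since flags split,
and it reflects isomorphisms since $\gr$ does.

It remains to prove that it is full. The morphisms of $\kS'$ are realized by $\Xi$. So
consider a single map $f:W_{ij}\to W'_{ih}$ with $h<j$. We view it as a map
$\gr_iE\to\gr_iE'$, where $E,E'$ are the standard summands with the indices $\{i,j\}$ and
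$\{i,h\}$. We need a morphism $E\to E'$ that induces $f$ on $\gr_i$ and zero on the other
factors.

If $i<j$, then $E=M[i,j]$. Lift $f$ to a map $M\to E'_i$ and extend it $Q$-linearly. As
$E'_{j-1}=E'$, this is a morphism, and it is zero on $\gr_j$. If $j\le i$, then $E_i=E$ and
$E'=M'[h,i]$. By \eqref{coind} the map $E\to E/E_{i-1}\to\Sigma M'$ lifts to a $Q$-linear map
$E\to E'$ sending $E_{i-1}$ to $M'$. As $E_h=0$, this is a morphism, and $\gr_i$ is the only
factor that can be nonzero for both $E$ and $E'$.
\end{proof}

Iterating Proposition~\ref{31}, we get representation equivalences
\begin{equation}\label{chain}
\kP(F,G)\to\kP(G,F')\to\kP(F',G')\to\cdots.
\end{equation}
Each of them replaces the underlying object $V$ by $\gr V$, so it preserves its length and
its dimension. We call an object of one of these categories \emph{terminal} if every simple
object occurs in at most one factor $\gr_iV$.

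\begin{theorem}\label{32}
\begin{enumerate}
\item An object of $\kP(F,G)$ becomes terminal after at most $\len V$ steps of
\eqref{chain}.
\item The terminal objects of each category in \eqref{chain} form finitely many full
subcategories. Each of them is a full subcategory, closed under kernels, of $\md\Gamma$ for
a finite dimensional hereditary algebra $\Gamma$ with positive semidefinite Euler form.
\item If $E$ is terminal and indecomposable, then $\dim\Ext^1_\Gamma(E,E)\le2\dim V$. If this
space is nonzero, $\kP(F,G)$ contains a nonzero object for which $P$ and $L$ are tight.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If the object is not terminal, $\gr V\in\kD^n$ has more nonisomorphic simple summands
than $V\in\kD$. Their number is bounded by $\len V$.

(2) To simplify notation, consider $\kP(F,G)$. Prescribe, for each simple object of $\kD$, the
only factor in which it may occur. Then the flag is determined by $V$. The object $L$ ranges
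over a direct factor $\kT_0$ of $\kT$, on which $\bar G=\bigoplus G_i:\kT_0\to\kD$ satisfies
$|\bar GL|=|GL|$. So our objects are the triples $(P,L,\theta:FP\to\bar GL)$ with $\theta$
invertible. The triples with arbitrary $\theta$ are the modules over a hereditary triangular
matrix algebra $\Gamma$. Its Euler form is
\begin{equation}\label{tits}
|P|^2+|L|^2-\langle FP,\bar GL\rangle\ge|P|^2+|L|^2-2|P||L|\ge0.
\end{equation}

(3) By \cite{dr,ri}, an indecomposable $\Gamma$-module $E$ with self-extensions lies in a tube,
which is a uniserial abelian category. Its length in the tube is at least the rank of the
tube, and modules whose length equals this rank have zero Euler form. Let $U$ be the top of
$E$ in the tube. The division algebra $\End U$ acts on the space $FP\oplus\bar GL$ belonging to
$U$. Hence
\[
\dim\Ext^1(E,E)\le\dim\End E\le[E:U]\dim\End U\le2\dim V.
\]
The subobject of $E$ whose length is the rank of the tube is the kernel of an endomorphism of
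$E$, so its map $\theta$ is invertible. For this subobject \eqref{tits} is an equality, so its
components $P,L$ are tight. By Proposition~\ref{31}, this property passes back along
\eqref{chain}.
\end{proof}

\section{Tame case}\label{s4}

Let $\kA$ be a nodal order with all $\kappa_i\ge0$. Then $\delta_i\le0$, so by Serre duality and
\eqref{slopes} the Harder--Narasimhan filtration of an $\kH$-bundle splits. If $\delta_i<0$,
semistable bundles of the same slope have no extensions either. In this case every bundle on
$\tX_i$ is a direct sum of stable bundles without self-extensions, as in \cite{lr}. This
applies to every component that meets $B$.

Put $S=\kA/\kJ$, $\Delta=\kH/\kJ$, $\kD=\md\Delta$ and $F=\Delta\otimes_S-$.

\begin{prop}\label{41}
Suppose that all components meet $B$. Let $\mG$ be a finite set of stable $\kH$-bundles. The
category of the bundles $\kF$ with $\kH\otimes\kF\in\add\mG$ admits a representation
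equivalence to $\kP(F,G)$ for a nodal functor $G$. If the component $L$ of the image of $\kF$ is
tight, then $\kG=\kH\otimes\kF$ satisfies $\tau\kG\simeq\kJ\kG$.
\end{prop}

\begin{proof}
Let $\mu_1>\dots>\mu_n$ be the slopes in $\mG$. The direct sums of bundles from $\mG$ of slope
$\mu_j$ form a semisimple category $\kT_j$. Put $\kT=\prod\kT_j$ and $G_jL=L_j/\kJ L_j$. By
\eqref{slopes} the autoequivalence $\sigma=\kJ^{-1}\otimes\tau$ lowers slopes on $\tX_i$ by
$\kappa_i$. For semistable bundles $\kG,\kG'$ on $\tX_i$ we have an exact sequence
\begin{multline*}
0\to\Hom(\kG,\kJ\kG')\to\Hom(\kG,\kG')\\
\to\Hom(\kG/\kJ\kG,\kG'/\kJ\kG')\to\Hom(\kG',\sigma\kG)^*.
\end{multline*}
Let $\kG'=\kG$. The first term is zero, so $G$ is faithful. The last term is zero if
$\kappa_i>0$. If $\kappa_i=0$, its dimension is at most $|\kG||\sigma\kG|=|\kG|^2$, with equality
only if $\sigma\kG\simeq\kG$. So $G$ is nodal, and the claim on tight objects holds.

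If $\mu(\kG)<\mu(\kG')$, the last term is zero, so every map between the fibres comes from a map
between the bundles. Therefore reduction of the Harder--Narasimhan filtration modulo $\kJ$ is a
full functor $\add\mG\to\kC(G)$. It is clearly dense and reflects isomorphisms. By
\eqref{triple} our category of bundles is $\add\mG\times_\kD\md S$, and the result follows.
\end{proof}

\begin{remark}\label{42}
Proposition~\ref{41} and Theorem~\ref{32} reduce the bundles of bounded rank, for a given $\mG$,
to modules over finitely many algebras $\Gamma$. A bundle is recovered from its terminal object
as follows. At each step one splits the flag and replaces $P'$ by $\Xi P'$, and at the end one
forms the triple \eqref{triple}. These operations commute with separable field extensions.

If $\kk$ is perfect, the embeddings $\Delta\subseteq Q$ split as maps of bimodules, so the flags
of the objects $\Xi P'$ split functorially. Then the bundle is an exact functor of the terminal
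object. For algebraically closed $\kk$ this gives the usual one-parameter families. Over an
imperfect field we do not claim that this construction is functorial.
\end{remark}

\begin{lemma}\label{43}
Let $\kk\subseteq K$ be separably closed fields. Let $E$ be a finite dimensional
$\Gamma\otimes K$-module or a vector bundle over $\kH\otimes K$. Then $E$ is defined over a field
of transcendence degree at most $\dim_K\Ext^1(E,E)$ over $\kk$.
\end{lemma}

\begin{proof}
Write $E$ as the cokernel of a map $\phi:P_1\to P_0$ between objects defined over $\kk$, such
that all maps $P_0\to E$ lift to $P_0$ and all maps $P_1\to\im\phi$ lift to $P_1$. One can use
free modules in the first case, and evaluation maps of sufficiently high twists in the second.
Let $T_\phi=\{u\phi-\phi v\mid u\in\End P_0,\,v\in\End P_1\}$. Choose a linear map
$\lambda:\Hom(P_1,P_0)\to K^s$, defined over $\kk$, that is bijective on $T_\phi$.

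The map $g\mapsto\lambda(g\phi)$ from $\Aut P_0\times\Aut P_1$ to $\mA^s$ is smooth near the
identity. The image of its smooth locus is open, so it contains a $\kk$-point. The fibre over
this point in the smooth locus has a $K$-point, as $K$ is separably closed. Replacing $\phi$ by
$g\phi$, we may assume that $\lambda(\phi)\in\kk^s$ and that $\lambda$ is still bijective on
$T_\phi$.

Let $K_0$ be generated over $\kk$ by the coordinates of $\phi$, and let
$\partial\in\Der_\kk(K_0,K)$. Differentiating relations shows that $\partial\phi$ maps $\ker\phi$ to
$\im\phi$. So it defines a map $\im\phi\to E$, and hence a class in $\Ext^1(E,E)$, which is linear
in $\partial$. If this class is zero, the lifting properties give $\partial\phi\in T_\phi$. Since
$\lambda(\partial\phi)=0$, we get $\partial=0$. Thus
$\operatorname{tr.deg}K_0\le\dim_K\Der_\kk(K_0,K)\le\dim_K\Ext^1(E,E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(1)}]
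By Remark~\ref{14} we may assume that $\kA=\kA^\circ$. The hypotheses are preserved by separable
field extensions. Indeed, such extensions preserve radicals, condition (3) of Lemma~\ref{22} and
the numbers $e_y,d_y$. The components lying over $\tX_i$ are conjugate, and their invariants
$\kappa$ add up to $\kappa_i$. So, to estimate $p(\kF)$, we may suppose $\kk$ separably closed.
Since $p$ is subadditive, we may also suppose $\kF\in\vb(\kA\otimes K)$ indecomposable. By
Lemma~\ref{43} and the separability of $K$, an $\kH\otimes K$-bundle without self-extensions is
defined over $\kk$.

First let $\kF$ live on a component that does not meet $B$. If $\kappa_i>0$, then $p(\kF)=0$. If
$\kappa_i=0$, then $\kF$ is semistable. For stable bundles $U,U'$ of its slope, $\Ext^1(U,U')$ is zero
unless $U'\simeq\tau U$, and then it is one-dimensional over both endomorphism rings. So the
semistable bundles of this slope form a uniserial category \cite[\S\,8]{ga}. Let $U$ be the top of
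$\kF$ in it. The dimension of the division algebra $\End U$ divides
$\chi(U(1))-\chi(U)=\rk U$. Therefore
\[
p(\kF)\le\dim_K\Hom(\kF,\tau\kF)\le[\tau\kF:U]\dim_K\End U\le\rk\kF.
\]

Now suppose that all components meet $B$. The stable summands of $\kH\otimes\kF$ are defined over
$\kk$. Hence so are the functors $F,G$, the chain \eqref{chain} and the algebras $\Gamma$. By
Remark~\ref{42}, a field of definition of the terminal object is a field of definition of $\kF$.
Theorem~\ref{32} and Lemma~\ref{43} give
\[
p(\kF)\le2\dim_K(\Delta\otimes_\kA\kF)\le c\rk\kF,
\]
where $c$ is twice the degree of a divisor on $X$ whose ideal annihilates $\Delta$. So
$\vb(\kA)$ is tame.

We return to the original field and turn to discreteness. Suppose that $\chi(\kF,\kF)\le0$ for
some $\kF\ne0$. As $\Ext^2=0$, the stack of vector bundles is smooth, of dimension
$-\chi(\kF,\kF)\ge0$ at $\kF$. The generic point of a smooth chart at $\kF$ has a residue field
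separable over $\kk$. If $p$ were zero for the corresponding bundle $\kF'$, one isomorphism class
would be dense in a geometric component of the stack. That component would have dimension
$-\dim\Aut\kF'<0$. So $\vb(\kA)$ is not discrete.

Conversely, suppose that $\vb(\kA)$ is not discrete. If some component with $\kappa_i=0$ does not
meet $B$, then $\chi(Z,Z)=0$ by \eqref{slopes}. Otherwise some indecomposable terminal object over
some $K$ has self-extensions. Theorem~\ref{32}\,(3) and Proposition~\ref{41} then give nonzero
$\kG,P$ with
\[
\tau\kG\simeq\kJ\kG,\qquad\Theta P\simeq P,\qquad\kG/\kJ\kG\simeq FP.
\]
Both are defined over a finite separable extension of $\kk$, and restriction of scalars gives
such a pair over $\kk$. For it we have $\chi(\kG,\kJ\kG)=-\chi(\kG,\kG)$ and
$\chi(\kG,\kG)-\chi(\kG,\kJ\kG)=|FP|^2=2|P|^2$. So the bundle $\kF$ given by a triple
$(\kG,P,\theta)$ satisfies $\chi(\kF,\kF)=\chi(\kG,\kJ\kG)+|P|^2=0$.
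\end{proof}

\section{Wild cases}\label{s5}

By Remark~\ref{14}, part (2) of Theorem~\ref{main} follows from Propositions \ref{53}, \ref{55}
and~\ref{56} below. We begin with two general lemmas.

\begin{lemma}\label{51}
Let $\Lambda',\Lambda''$ be finite dimensional local algebras, and $W$ a finite dimensional
$\Lambda'$-$\Lambda''$-bimodule with $\dim W>2\dim\Lambda'\dim\Lambda''$. There are
$\xi_0,\xi_1,\xi_2\in W$ with the following property. Suppose that, for some datum, every morphism
$E(M)\to E(M')$ determines, linearly and functorially, elements
$f\in\Lambda'\otimes\Hom_\kk(M,M')$ and $g\in\Lambda''\otimes\Hom_\kk(M,M')$ with
$f\xi(M)=\xi(M')g$. Suppose also that endomorphisms with $f=0$, $g=0$ are nilpotent. Then the
datum is wild.
\end{lemma}

\begin{proof}
The bimodule $W$ is not generated by two elements, so it maps onto $W_0^3$ for a simple bimodule
$W_0$. Take $0\ne w\in W_0$, and let $\xi_0,\xi_1,\xi_2$ be preimages of $(w,0,0)$, $(0,w,0)$,
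$(0,0,w)$. The pairs $(c',c'')$ of elements of the residue division algebras such that $c'w=wc''$
form a division algebra $C$. The three components of the equation $f\xi(M)=\xi(M')g$ show that the
residue of $(f,g)$ lies in $C\otimes\Hom_{\kk\langle z_1,z_2\rangle}(M,M')$. So an isomorphism
$E(M)\simeq E(M')$ gives $C\otimes M\simeq C\otimes M'$, and $M\simeq M'$ by the Krull--Schmidt theorem.
If $\End M/\rad\End M=\kk$, the algebra $C\otimes\End M$ is local. As $\End E(M)$ maps to it with a
nil kernel, $E(M)$ is indecomposable.
\end{proof}

Part (1) of the next lemma is a variant of Ringel's theorem on wild species \cite{ri}. We need
both parts in the precise form of Definition~\ref{wild}, so we give a proof.

\begin{lemma}\label{52}
The following categories are wild:
\begin{enumerate}
\item $\md\Gamma$, if $\Gamma$ is a finite dimensional hereditary algebra and $\chi(Z,Z)<0$ for some
module $Z$;
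\item $\vb(\kH)$, if $\kH$ is a hereditary order, $\tX$ is connected and $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2) let $Z$ be the bundle from \eqref{slopes}, so that again $\chi(Z,Z)<0$. Let $\rho$ be the
dimension in case (1) and the rank in case (2). Consider the slope $\nu(E)=-\chi(E,Z)/\rho(E)$. Its
numerator is at most $\dim\Ext^1(E,Z)$ on all subobjects of $E$. In case (2) it is positive on
nonzero torsion sheaves. So Harder--Narasimhan filtrations for $\nu$ exist.

For a module, respectively a bundle, $Y$ with the same class in $K_0$ as $Z$, let $Y'$ be the first
term of this filtration, and $Y''=Y/Y'$. The numbers $\nu(Y')\ge\nu(Z)>0$ have bounded denominators.
Choose $Y$ with $(\nu(Y'),\rho(Y'))$ lexicographically minimal. We claim that $\Ext^1(Y',Y'')=0$.
Consider an extension $0\to Y''\to\tilde Y\to Y'\to0$. A nonzero subobject of $\tilde Y$ has slope at
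most $\nu(Y')$, with equality only if it embeds into $Y'$. By minimality there is such a subobject
with the same $\nu$ and $\rho$ as $Y'$. It maps isomorphically onto $Y'$, so the extension splits.

Thus $\chi(Y',Y'')=0$. Every stable composition factor $U$ of $Y'$ has $\Hom(U,Y'')=0$, so
$\chi(U,Y'')\le0$, and these numbers add up to zero. Hence $\chi(U,Y')=\chi(U,Z)<0$. The iterated
extensions of these objects $U$ form an abelian length category $\kM$, and
\begin{equation}\label{growth}
\dim\Ext^1(E,Y')\ge-\chi(E,Y')\ge\len E\quad\text{for all }E\in\kM.
\end{equation}

The objects of $\kM$ of Loewy length at most $m$ form the module category of a finite dimensional
algebra \cite[\S\,8]{ga}. Let $P_m$ be the projective cover in it of a fixed simple object $U_0$. For
simple $U$ we have
\[
\Ext^1(P_m,U)=\Hom(\rad^mP_{m+1},U).
\]
The radical of $\End P_m$ acts on this space by zero, since its elements lift to maps
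$P_{m+1}\to\rad P_{m+1}$. By \eqref{growth} the space is nonzero for some $U$, so
$\len P_m\to\infty$. By \eqref{growth} again, we can choose $m$ and $U$ so that Lemma~\ref{51} applies
to $W=\Ext^1(P_m,U)$ with $\Lambda'=\End U$ and $\Lambda''=\End U_0$.

Take the datum $(U,P_m,\xi_j)$ given by that lemma. The object $E(M)$ is the push-out of
$P_{m+1}\otimes M$ along $\xi(M):\rad^mP_{m+1}\otimes M\to U\otimes M$. This map is onto, since a nonzero
row over $\End U$ cannot annihilate its component $w\otimes1$. Therefore
$U\otimes M=\rad^mE(M)$, and all morphisms preserve this subobject. The induced maps on the subobject
and on the top are $f$ and $g$ as required in Lemma~\ref{51}.
\end{proof}

\begin{prop}\label{53}
If $\kN$ has infinite length, $\vb(\kA)$ is wild.
\end{prop}

\begin{proof}
The sheaf $\kN/\kN^2$ has positive rank. So there are indecomposable direct summands
$\bar E,\bar E''$ of $\kA^\circ$ such that $\sHom(\bar E'',\kN/\kN^2\otimes\bar E)$ has positive rank. Put
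$\bar E'=\bar E(-d)$ and
\[
W=\Ext^1_{\kA/\kN}(\bar E'',\kN/\kN^2\otimes\bar E').
\]
The algebras $\End\bar E'$ and $\End\bar E''$ do not depend on $d$, whereas $\dim W\to\infty$. Take $d$ so
large that Lemma~\ref{51} applies and $\Hom(\bar E'',\bar E')=0$. Lift $\bar E',\bar E''$ to
$\kA$-bundles $E',E''$, and lift the elements $\xi_j\in W$ to $\Ext^1(E'',\kN E')$. Their images in
$\Ext^1(E'',E')$ form a datum.

We have $E(M)/\kN E(M)=(\bar E'\oplus\bar E'')\otimes M$. Let $E^+\subseteq E(M)$ be the preimage of
$\bar E''\otimes M$. All morphisms preserve it, because $\Hom(\bar E'',\bar E')=0$. The extension
\[
0\to\kN E(M)/\kN E^+\to E^+/\kN E^+\to\bar E''\otimes M\to0
\]
has the first term $\kN/\kN^2\otimes(E(M)/E^+)$, and by construction its class is $\xi(M)$. So the maps
induced by a morphism on $E(M)/E^+=\bar E'\otimes M$ and on $\bar E''\otimes M$ satisfy the conditions of
Lemma~\ref{51}.
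\end{proof}

The next lemma turns flags into vector bundles. Let $\kA\subseteq\kA'\subseteq\kH$ be orders with $\kH$
hereditary. Let $\kI\subseteq\kA$ be a product of ideals $\kJ_y$, with repetitions allowed and with at
least one $y$ on each component of $\tX$. Let $\kE_n$ be the exact category of the tuples
$(\kG,P,V_\bullet,\theta)$, where
\begin{itemize}
\item $\kG\in\vb(\kH)$ and $P$ is a finitely generated projective $\kA'/\kI$-module;
\item $V_0\subseteq V_1\subseteq\dots\subseteq V_n=\kH\otimes P$ are direct summands;
\item $\theta:\kG/\kI\kG\ito V_0$.
\end{itemize}

\begin{lemma}\label{54}
If $\kE_n$ is wild, so is $\vb(\kA)$.
\end{lemma}

\begin{proof}
Call a projective $\kH/\kI$-module a \emph{fibre} if it has the form $\kG/\kI\kG$ for a bundle $\kG$. This
means that, for each component of $\tX$, the projective lifts of its stalks have one and the same rank,
which is a multiple of the rank of the simple module over the generic stalk. In particular, if a fibre
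is a summand of a fibre, its complement is a fibre.

Let $\tilde\kE$ be the exact category of the tuples $(\kG_0,\dots,\kG_n,P,\theta)$ such that
$(\bigoplus\kG_j,P,\theta)$ is a triple \eqref{triple} for $\kA$. Its morphisms respect each $\kG_j$. Define
an exact functor $\Phi:\tilde\kE\to\kE_n$ by keeping $\kG_0$, replacing $P$ by $\kA'\otimes P$, and taking
for $V_j$ the image of $\kG_0\oplus\dots\oplus\kG_j$. It is surjective on $\Ext^1$. Indeed, given an extension
in $\kE_n$, keep its bundle $\kG_0$, take split extensions for $P$ and for $\kG_j$ with $j>0$, and lift the
maps to $V_j$ by projectivity.

By the \emph{type} of an object of $\kE_n$ or $\tilde\kE$ we mean the list of the multiplicities of the
indecomposable projective modules in $P$, $V_0$ and all $V_j/V_{j-1}$. Types are additive in extensions,
and $\Phi$ acts on them linearly. Let $t$ be the type of $E'\oplus E''$ for a wild datum in $\kE_n$. Consider
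the pairs $(m,\tilde t)$, where $m\ge0$, $\tilde t$ is the type of an object of $\tilde\kE$, and
$\Phi\tilde t\ge mt$. They are the projections of the nonnegative integer solutions of a finite homogeneous
linear system, so they form a finitely generated monoid. Free modules give a pair with $m>0$. Hence the
ratio $\dim P/m$ attains its minimum at some pair $(m,\tilde t)$, and we may assume $m\ge2$.

By Lemma~\ref{13} we can replace the datum by one in which $E'$ and $E''$ both have type $mt$. There is an
object $C\in\kE_n$ of type $\Phi\tilde t-mt$. Splitting the flags, we see that $E'\oplus C$ and $E''\oplus C$
are images of objects of type $\tilde t$. Lifting the classes $\xi_j\oplus0$, we get a datum in $\tilde\kE$
with
\begin{equation}\label{pad}
\Phi\tilde E(M)\simeq E(M)\oplus C^{2\dim M}.
\end{equation}

Trivialize $\kO_X(1)$ near the support of $\kH/\kI$. Sending an object of $\tilde\kE$ to the triple
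$(\bigoplus\kG_j(-jd),P,\theta)$ is an exact functor to $\vb(\kA)$. It gives a datum in $\vb(\kA)$, whose
bundles we denote by $\kF(M)$. Take $d$ so large that $\Hom(\kG_i(-id),\kG'_j(-jd))=0$ for $i<j$, whenever
$\kG_i,\kG'_j$ are components of the two objects of the datum in $\tilde\kE$. The same then holds for all
objects $\tilde E(M)$. So every morphism $\kF(M)\to\kF(M')$ is triangular and induces a morphism
$\Phi\tilde E(M)\to\Phi\tilde E(M')$. If $\kF(M)\simeq\kF(M')$, then $\dim M=\dim M'$, and cancellation in
\eqref{pad} gives $M\simeq M'$.

Finally, let $E(M)$ be indecomposable, $q=2\dim M$ and $\kF(M)=\kF_1\oplus\kF_2$. The diagonal parts of the
two projections decompose each $\kG_j$. So $q\tilde t=\tilde t_1+\tilde t_2$, where $\tilde t_1,\tilde t_2$ are
types of objects of $\tilde\kE$, and the object \eqref{pad} splits into summands of types $\Phi\tilde t_1$ and
$\Phi\tilde t_2$. One of them, say the first, has $E(M)$ as a summand, so $\Phi\tilde t_1\ge qmt$. The minimality
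of the ratio gives $\kF_2/\kI\kF_2=0$. By our assumption on $\kI$, this implies $\kF_2=0$.
\end{proof}

\begin{prop}\label{55}
If an order $\kA$ is not nodal, $\vb(\kA)$ is wild.
\end{prop}

\begin{proof}
\emph{Step 1: choice of overorders.} Let $\hat\kA_x$ be non-nodal, and fix a maximal order $\Lambda$ containing
it. Let $R$ be maximal among the non-nodal orders between $\hat\kA_x$ and $\Lambda$, and put $J=\rad R$, $S=R/J$.
Refine the lattice chains of $\Lambda$ to maximal periodic $R$-stable chains. Their stabilizer is a hereditary
order $H_0$ with $R\subseteq H_0\subseteq\Lambda$, and its radical $J_0$ satisfies $J_0\cap R=J$.

If $J_0=J$, put $J'=J$ and $H=H_0$. Otherwise let $m\ge1$ be maximal with $J_0^m\not\subseteq J$, and let $J'/J$ be
a simple subbimodule of the $S$-bimodule $(J+J_0^m)/J$. Then $R+J'$ is an order with the radical $J'$. It is nodal
by the choice of $R$; let $H$ be its hereditary cover. In both cases put
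\[
R'=R+J',\qquad T=J'/J,\qquad\Delta=H/J',\qquad F=\Delta\otimes_S-.
\]
Then $J'=\rad H$, $(J')^2\subseteq J$ and $R'/J=S\oplus T$. We write $TP$ for $T\otimes_SP$.

\emph{Step 2: a negative value of a form.} Put $q(P)=|P|^2-\frac12|FP|^2$. We claim that
\begin{equation}\label{neg}
q(P_1)+q(P_2)+q(P_3)-\langle P_1,TP_2\rangle-\langle P_2,TP_3\rangle<0
\end{equation}
for some $S$-modules $P_1,P_2,P_3$. If $T=0$, then $F$ is not nodal and the claim is clear. Otherwise $F$ is nodal,
and there are simple modules $U,U'$ such that $TU$ is a nonzero multiple of $U'$.

If $U\simeq U'$, take all $P_s=U$ and use $q(U)\le\frac12|U|^2$. If $U$ is not plain, then $q(U\oplus\Theta U)=0$; take
$P_1=U'$, $P_3=0$, and a large multiple of $U\oplus\Theta U$ for $P_2$. If $U'$ is not plain, take $P_2=U$, $P_3=0$, and
a large multiple of $U'\oplus\Theta U'$ for $P_1$.

The remaining case, where $U\not\simeq U'$ are both plain, cannot occur. In this case the corresponding simple factors
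of $S$ are factors of $\Delta$. The bimodule $J'/(J')^2$ is the direct sum of the simple $\Delta$-bimodules
$\Hom(L_j/L_{j+1},L_{j+1}/L_{j+2})$, taken over one period of each lattice chain of $H$. So its quotient $T$ is one of
these summands, say with $L_0/L_1=U$ and $L_1/L_2=U'$. This chain has period at least $2$, and
$J=\{a\in J'\mid aL_0\subseteq L_2\}$. Delete $L_1$ and its translates from the chain. The new stabilizer is a hereditary
order with the radical $J$. Induction to it sends $U$ and $U'$ to $L_0/L_2$, which has length $2$ over $S$, and agrees
with $F$ on the other simple modules. So $R$ is nodal, a contradiction.

\emph{Step 3: a wild hereditary algebra.} Consider the diagrams formed by $S$-modules $P_1,P_2,P_3$, maps
$\alpha_s:P_s\to TP_{s+1}$ for $s=1,2$, and three chains of $\Delta$-modules
\[
V_{s,1}\to\dots\to V_{s,l-1}\to FP_s\qquad(s=1,2,3).
\]
They are the representations of a species on a tree, hence the modules over a hereditary algebra. Take $P_s$ from
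\eqref{neg}. On a diagram with the modules $P_s^l$ and $V_{s,j}=(FP_s)^j$ the Euler form is
\[
l^2\Bigl(\sum|P_s|^2-\langle P_1,TP_2\rangle-\langle P_2,TP_3\rangle\Bigr)-\binom l2\sum|FP_s|^2.
\]
It is negative for large $l$, so Lemma~\ref{52} gives a wild datum. An indecomposable diagram in which a map of a chain
is not injective is supported on this chain, and so has bounded dimension. By Lemma~\ref{13} we may therefore assume
that the chains of $E'$ and $E''$, hence of all $E(M)$, are flags.

\emph{Step 4: lifting to $\kE_{3l}$.} Choose overorders $\kA'\subseteq\kH$ of $\kA$, with $\kH$ hereditary, whose
completions at $x$ are $R$ and $H$. Choose $\kI$ as in Lemma~\ref{54} whose completion $I$ at $x$ lies in $J$. The three
flags of a diagram are given by isomorphisms $g_s:\bigoplus_{j=1}^lW_{sj}\to FP_s$. Let $\tilde P_s$ and $\tilde W_{sj}$ be
the projective covers over $R/I$ and $H/I$ respectively, and $\tilde P=\bigoplus\tilde P_s$. Lift the maps to
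$\tilde g_s:\bigoplus_j\tilde W_{sj}\to H\otimes\tilde P_s$ and $\tilde\alpha_s:\tilde P_s\to J'\tilde P_{s+1}$. Put
$\tilde g=\bigoplus\tilde g_s$, and extend $\tilde\alpha=\tilde\alpha_1+\tilde\alpha_2$ to an endomorphism of
$H\otimes\tilde P$. The isomorphism
\[
(1+\tilde\alpha)\tilde g:\ \bigoplus\nolimits_{s,j}\tilde W_{sj}\to H\otimes\tilde P,
\]
with the pairs $(s,j)$ ordered lexicographically, defines a flag. So it defines an object of $\kE_{3l}$ with $\kG=0$.

For the diagrams $E(M)$ each of the maps $\alpha_s,g_s$ can be written as
\[
\begin{pmatrix}\phi'\otimes1&\phi_0\otimes1+\phi_1\otimes z_1+\phi_2\otimes z_2\\0&\phi''\otimes1\end{pmatrix}
\]
with coefficients independent of $M$. We lift the coefficients. Matrices of this shape are closed under sums and products,
so the lifted objects $\tilde E(M)$ come from a datum in $\kE_{3l}$.

For $s=1,2$ the term $V_{sl}$ of the flag meets $R'\tilde P$ in $(1+\tilde\alpha)R'\tilde P_{\le s}$. The image of this
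intersection in $R'\tilde P/J\tilde P=P\oplus TP$, where $P=\bigoplus P_s$, is
\[
\{(v,\alpha v+w)\mid v\in P_{\le s},\ w\in TP_{\le s}\}.
\]
A morphism $f$ of lifted objects preserves these images. Being $R$-linear, it acts on $P\oplus TP$ as $\bar f\oplus T\bar f$.
So $\bar f$ is triangular, and its diagonal blocks commute with $\alpha_1,\alpha_2$. They also preserve the flags in $FP_s$,
since $\tilde\alpha\equiv0$ modulo $J'$. Thus $f$ induces a morphism $E(M)\to E(M')$, and an endomorphism that induces zero is
nilpotent. So the lifted datum is wild, and Lemma~\ref{54} applies.
\end{proof}

\begin{prop}\label{56}
If $\kA$ is a nodal order and $\kappa_i<0$ for some $i$, then $\vb(\kA)$ is wild.
\end{prop}

\begin{proof}
If $\tX_i$ does not meet $B$, then $\delta_i>0$ and Lemma~\ref{52} applies to a direct factor of $\kA$. Otherwise, omitting direct
factors, we assume that all components meet $B$. Let $S=\kA/\kJ$, $\Delta=\kH/\kJ$, and let $Q,\eps,\Sigma$ be as in
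Section~\ref{s2}. If $\Sigma V=0$ for a simple $\Delta$-module $V$, then $\Delta\otimes_SV\simeq V$. So $V$ is simple and plain over
$S$, and its factor of $\Delta$ lies in $S$. As $\kJ$ is the largest $\kH$-ideal in $\kA$, it follows that $\eps$ is nonzero at
every point of $B$.

Consider the pairs consisting of an $\kH$-bundle $\kG$ on $\tX_i$ and a flag $0=K_0\subseteq\dots\subseteq K_n=\eps\bar\kG$, where
$\bar\kG=\kG/\kJ\kG$. A projective $\hat\kH_y$-module amounts to a periodic chain of $O_y$-lattices, whose factors correspond to the
isotypic parts of its top. A flag in such a part refines the chain. So, as usual for parabolic structures, these pairs form an exact
category equivalent to $\vb(\kH')$ for a hereditary order $\kH'$ on $\tX_i$. It has the same Brauer class as $\kH$, the same periods
outside $B$, and periods at least $n$ at the points of $B$. By \eqref{ed} its invariant $\delta$ is
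\[
\delta'=-\kappa_i-\sum_{y\in\tX_i\cap B}\frac{\deg y}{e'_y},\qquad e'_y\ge n.
\]
It is positive for large $n$, so the category of pairs is wild by Lemma~\ref{52}.

Take $\kA'=\kA$ and $\kI=\kJ$ in the definition of $\kE_n$. Send a pair to the object with the same $\kG$, with
$P=Q\otimes_\Delta\bar\kG\in\md Q=\md S$, and with $V_j=\bar\kG+Q\otimes K_j$. This functor is exact. It is fully faithful, because
$V_0=\bar\kG$ generates $Q\otimes\bar\kG$ and $V_j/V_0=\Sigma K_j$. So $\kE_n$ is wild, and Lemma~\ref{54} applies.
\end{proof}

\section{Examples}\label{s6}

(1) Let $\kk$ be algebraically closed and let $\tX_i$ have genus $g$. By \eqref{perfect} the condition $\kappa_i\ge0$ reads
\[
2g+\#(\tX_i\cap B)+\sum_{y\in\tX_i\setminus B}(1-1/e_y)\le2.
\]
A component that meets $B$ must be a projective line. Either it has at most two points that lie in $B$ or have $e_y>1$, or it has
three such points, of which one lies in $B$ and the other two have $e_y=2$. These are the string and almost string cases of
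\cite{dv}. The components that do not meet $B$ give the elliptic curves and the domestic and tubular weighted projective lines.

\smallskip
(2) Let $\kk=\mathbb R$ and let $\kH$ be a maximal order on $\mP^1$ in the quaternion algebra $(-1,t)$ over $\mathbb R(t)$. Then
$e_0=e_\infty=2$, and $e_y=1$ elsewhere. The fibre of $\kH$ at a real point $t<0$ is the Hamilton algebra $\mathbb H$. Choose $m$ such
points, and let $\kA$ consist of the sections whose values at them lie in $\mathbb C\subset\mathbb H$. This order is nodal and
$\kappa=1-m$. So $\vb(\kA)$ is tame for $m\le1$ and wild for $m\ge2$.

\smallskip
(3) Let $\kk$ have characteristic $2$, let $a\in\kk$ be a nonsquare, and put $\kk'=\kk(\sqrt a)$. The plane conic $x^2=ay^2$ has the
affine ring $\kk+y\kk'[y]$ at its singular point. It is nodal, $\tX=\mP^1_{\kk'}$ and $\kappa=4-2=2$. The plane cubic
$y^2z=x^3+ax^2z$ has the affine ring $\kk+(t^2+a)\kk[t]$, where $t=y/x$. It is nodal, $\tX=\mP^1_\kk$, the set $B$ is one point of
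degree $2$, and $\kappa=0$. So both curves are tame. Over $\kk'$ the first becomes a double line and the second a cuspidal cubic.
These are wild by Propositions~\ref{53} and~\ref{55}.

\end{document}
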